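\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Fixed curves of a unipotent group]{Fixed curves of a unipotent
group from Borel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-trivial connected unipotent group act effectively on an
affine variety over an algebraically closed field $K$. Jelonek and
Laso\'n proved that all components of the fixed locus are
$K$-uniruled. We give a short proof, which is the same for all such
fields and all such groups. The polynomial curves of bounded degree
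starting at a fixed point form a projective set. Borel's theorem gives
an invariant curve, and unipotence forces this curve to be fixed
pointwise.
\end{abstract}

\maketitle

\section{Introduction.}
Throughout, $K$ is an algebraically closed field, with no restriction
on its characteristic or cardinality, and varieties are irreducible.
Consider an effective action of a non-trivial connected unipotent
group $G$ on an affine variety $X$. By a theorem of Bia\l
ynicki-Birula \cite{bb}, whose proof is cohomological, no point of the
fixed locus $\Fix(G)$ is isolated. Jelonek and Laso\'n
\cite[Theorem 3.1]{jl} showed more: each component of $\Fix(G)$ is
$K$-uniruled (see also \cite[Chapter 3]{las}).

Their proof reduces by induction to the additive group, and finds the
required curves in the non-properness set of a map
$\Gamma\times K\to X$, where $\Gamma$ is a curve. That set is
described by resolving the indeterminacy of a map on a projective
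surface and applying a connectedness theorem to the boundary divisor.
A bound on the degrees comes from a result of Stasica \cite{st} for
uncountable fields, and countable fields are handled by base change.
In characteristic zero the theory of surfaces can be replaced by a
later argument of the same authors, which takes limits of rescaled
curves \cite[Section 3]{jl2}. Its counterpart in positive
characteristic \cite{jl3} does not cover the cylinders
$\Gamma\times K$.

Here we let $G$ act on the space of polynomial curves starting at a
fixed point, and apply Borel's fixed point theorem. No induction on
$G$, non-properness set, resolution or change of field is needed. The
space of curves is the one used in \cite[Proposition 2.4]{jl} to
compare definitions of $K$-uniruledness. Applying Borel's theorem to a
parameter space of subvarieties is a classical device (see e.g.\
\cite{hir}, \cite{fmss}). Our contribution is the observation that on
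this particular space it yields a curve of fixed points, and so proves
the theorem.

We also give a short proof of the second theorem of \cite{jl}, on
fixed hypersurfaces in $K^n$.

\section{Preliminaries.}
Write $G_a=(K,+)$ and $G_m=(K^*,\cdot)$. We use three textbook facts
about algebraic groups.

\begin{enumerate}
\item[(A)] If an algebraic group $G$ acts on an affine variety $X$,
then $X$ has a closed equivariant embedding in a finite-dimensional
representation $V$ of $G$ (\cite[1.12]{bor}, \cite[Section 2.3]{bri}).
If $G$ is unipotent, then $1$ is the only eigenvalue of any $g\in G$
on $V$ (\cite[4.4]{bor}).
\item[(B)] A non-trivial connected unipotent group is solvable and has
a closed subgroup isomorphic to $G_a$ (\cite[2.4.13, 6.3.4]{spr}).
\item[(C)] (Borel's theorem.) A connected solvable linear algebraic
group acting on a non-empty projective algebraic set has a fixed point
(\cite[10.4]{bor}).
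\end{enumerate}

Let $V$ be a finite-dimensional vector space and let $d\ge1$. For
$y\in V$ and $c=(c_1,\dots,c_d)\in V^d\setminus\{0\}$ put
$$\gamma_{y,c}(t)=y+c_1t+\dots+c_dt^d.$$
We call this non-constant map $K\to V$ a \emph{polynomial curve of
degree at most $d$ starting at $y$}.

\begin{defi}\label{def}
A closed subvariety $Y\subset V$ is \emph{$K$-uniruled} if, for some
$d$, every point of $Y$ is the starting point of a polynomial curve of
degree at most $d$ which lies in $Y$.
\end{defi}

The substitution $t\mapsto\lambda t$, with $\lambda\in K^*$, does not
change the image of $\gamma_{y,c}$, and it replaces $c$ by
$(\lambda c_1,\lambda^2c_2,\dots,\lambda^dc_d)$. The classes $[c]$
under these substitutions are the points of a weighted projective
space $\PP$, which is a projective variety. For a closed set
$Y\subset V$ and $y\in Y$ put
$$\PP_y(Y)=\{[c]\in\PP:\ \gamma_{y,c}(K)\subset Y\}.$$

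The two statements below are known (cf.\ \cite[Proposition 2.4]{jl},
\cite{st}). We prove them to keep the note self-contained; the proof
of the lemma is the one from \cite{jl}.

\begin{lem}\label{closed}
Each $\PP_y(Y)$ is closed in $\PP$. If it is non-empty for all $y$ in
a dense subset of $Y$, then it is non-empty for all $y\in Y$.
\end{lem}

\begin{proof}
For a polynomial $f$ on $V$, the coefficient of $t^k$ in
$f(\gamma_{y,c}(t))$ is a polynomial in $(y,c)$, weighted homogeneous
of degree $k$ in $c$. As $f$ runs over the equations of $Y$, these
coefficients cut out the set $\{(y,[c]):[c]\in\PP_y(Y)\}$ in
$Y\times\PP$. So this set is closed. Its fibers over $Y$ are therefore
closed, and so is its image in $Y$, because $\PP$ is projective.
\end{proof}

The next proposition serves only to translate Definition \ref{def}
into the language of cylinders.

\begin{pr}\label{cyl}
If $Y\subset V$ is $K$-uniruled of dimension $n$, then there are an
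affine variety $W$ of dimension $n-1$ and a dominant, hence
generically finite, morphism $\phi:W\times K\to Y$.
\end{pr}

\begin{proof}
Take $d$ as in Definition \ref{def}. For a coordinate $x_j$ on $V$,
let $M_j\subset Y\times V^d$ be the locally closed set of pairs
$(y,c)$ such that $\gamma_{y,c}$ lies in $Y$ and
$x_j\circ\gamma_{y,c}$ is non-constant. Let $p(y,c)=y$. The
constructible sets $p(M_j)$ cover $Y$, so for some $j$ the set
$p(M_j)$ contains a non-empty open set $U\subset Y$. The function
$x_j$ is non-constant on $Y$. Choose a component $H$ of one of its
level sets in $Y$ such that $H$ meets $U$. Then $\dim H=n-1$, and
$p:M_j\cap p^{-1}(H)\to H$ is dominant. The closure of a closed point
of the generic fiber of this map is a variety of dimension $n-1$ which
dominates $H$. Let $W$ be a non-empty affine open subset of it, and
put $\phi((y,c),t)=\gamma_{y,c}(t)$.

The closure of the image of $\phi$ is irreducible. It contains $H$
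(take $t=0$), and it differs from $H$, since $x_j$ is non-constant on
it. Hence it is $Y$.
\end{proof}

\section{Main Result.}

\begin{theo}[Jelonek--Laso\'n]\label{main}
For an effective action of a non-trivial connected unipotent group $G$
on an affine variety $X$, each irreducible component $R$ of $\Fix(G)$
is $K$-uniruled. In particular $R$ admits a dominant, generically
finite morphism from an affine cylinder $W\times K$.
\end{theo}

\begin{proof}
By (A) we may assume that $X$ is closed in a vector space $V$ on which
$G$ acts linearly. By (B) there is an embedding $u:G_a\to G$. The
matrix entries of $u(t)$ on $V$ are polynomials in $t$; let $d$ bound
their degrees. The action is effective, so the points $x\in X$ not
fixed by $u(G_a)$ form a dense open set. For such $x$, the map
$t\mapsto u(t)x$ is a polynomial curve in $X$ of degree at most $d$
starting at $x$. By Lemma \ref{closed},
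$$\PP_x(X)\neq\emptyset\quad\text{for every }x\in X.$$

Let $a$ be a point of $R$ which lies on no other component of
$\Fix(G)$. The linear action $gc=(gc_1,\dots,gc_d)$ of $G$ on $V^d$
preserves the weights, so it induces an action on $\PP$. Since $ga=a$,
we have $\gamma_{a,gc}(t)=g\gamma_{a,c}(t)$. Thus $G$ preserves the
non-empty projective set $\PP_a(X)$, and by (C) it fixes some point
$[c]\in\PP_a(X)$. This means that for each $g\in G$ there is
$\lambda\in K^*$ with
$$gc_i=\lambda^ic_i,\qquad i=1,\dots,d.$$
But $1$ is the only eigenvalue of $g$. Hence $gc_i=c_i$ for all $i$
and all $g$, and the curve $\gamma_{a,c}$ lies in $\Fix(G)$. Its image
is irreducible and contains $a$, so it lies in $R$.

We have shown that $\PP_a(R)\neq\emptyset$ for all $a$ in a dense
subset of $R$. By Lemma \ref{closed} this holds for all $a\in R$, that
is, $R$ is $K$-uniruled. Proposition \ref{cyl} gives the cylinder.
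\end{proof}

A $K$-uniruled variety has positive dimension, so we recover:

\begin{co}[Bia\l ynicki-Birula \cite{bb}]
In the situation of Theorem \ref{main}, no point of $\Fix(G)$ is
isolated.
\end{co}

\begin{re}
The subgroup $G_a$ was used only to cover $X$ by curves. So the proof
also gives a quantitative statement. Let $V$ be a representation of a
connected unipotent group $G$, and let $X\subset V$ be a closed
$G$-stable subvariety. If $X$ is covered by polynomial curves of
degree at most $d$, then so is each component of the fixed locus in
$X$. For instance, if $X$ is covered by lines, then so is each such
component.
\end{re}

The theorem of \cite{jl} on hypersurfaces can also be obtained without
non-properness sets. The additional ingredient is the standard
retraction $x\mapsto\lim_{\lambda\to0}\lambda\cdot x$ of a
$G_m$-action with non-negative weights.

\begin{theo}[Jelonek--Laso\'n]
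If an infinite algebraic group $G$ acts effectively on $K^n$, $n\ge2$,
and fixes each point of an irreducible hypersurface $H$, then $H$ is
$K$-uniruled.
\end{theo}

\begin{proof}
By (A) we may replace $G$ by its image in some $GL(V)$. An infinite
linear algebraic group contains $G_a$ or $G_m$, so we may assume that
$G$ is one of these. As $\Fix(G)\ne K^n$, the hypersurface $H$ is a
component of $\Fix(G)$. For $G=G_a$ we apply Theorem \ref{main}.

Let $G=G_m$. Say that a polynomial $f$ has weight $k$ if
$f(\lambda\cdot x)=\lambda^kf(x)$; every polynomial is a sum of such
weight vectors. An irreducible equation $h$ of $H$ is unique up to a
scalar, so it has some weight $m$. Replacing $\lambda$ by
$\lambda^{-1}$ if necessary, we may assume that $m\ge0$. Write a
non-zero weight vector as $f=h^rq$ with $h\nmid q$. Then $q$ is a
weight vector which is non-zero at some point of $H$. This point is
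fixed, so $q$ has weight $0$, and $f$ has weight $rm\ge0$.

Consequently $\lambda\cdot x$ is a polynomial map in $(\lambda,x)$.
Let $\pi(x)$ be its value at $\lambda=0$. Putting $\lambda=0$ in
$\mu\cdot(\lambda\cdot x)=(\mu\lambda)\cdot x$ shows that
$\pi(x)\in\Fix(G)$, and clearly $\pi$ is the identity on $\Fix(G)$. So
$\Fix(G)=\pi(K^n)$ is irreducible, and hence equals $H$. Given
$a\in H$, choose $b\in H$ different from $a$. Then
$t\mapsto\pi(a+t(b-a))$ is a polynomial curve in $H$ of degree at most
$\deg\pi$, which starts at $a$ and passes through $b$.
\end{proof}

\end{document}
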